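\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\dom}{\mathsf{dom}}
\DeclareMathOperator{\ran}{\mathsf{ran}}
\newcommand{\cs}{2^\omega}
\newcommand{\str}{2^{<\omega}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\wtwor}{\mathsf{W2R}}
\newcommand{\mlr}{\mathsf{MLR}}
\newcommand{\twomlr}{\mathsf{2MLR}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\emptystr}{\varepsilon}
\newcommand{\jump}{\emptyset'}
\newcommand{\MP}[1]{\mathcal{#1}}

\title{2-Randomness and Semi-measures}
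\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shen asked whether the image of the random sequences under a Turing functional is determined by the semi-measure that the functional induces. Bienvenu, H\"olzl, Porter, and Shafer showed that the answer is negative for Martin-L\"of randomness and positive for 2-randomness, and they left the case of weak 2-randomness open. We show that the answer is negative for every class that contains a sequence which is not 2-random, and that a single left-c.e.\ semi-measure witnesses all of these failures. Thus 2-randomness is the weakest notion that satisfies both randomness preservation and the No Randomness Ex Nihilo principle for arbitrary Turing functionals. In particular, both open questions of Bienvenu et al.\ have negative answers. We also show that for Martin-L\"of randomness or weak 2-randomness relative to an oracle $A$, Shen's question has a positive answer exactly when $\jump\leq_{LR}A$.
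\end{abstract}

\maketitle

\section{Introduction}

A Turing functional $\Phi$ that is fed fair coin tosses is a probabilistic algorithm, whose output may be finite or infinite. The distribution of the output is recorded by the left-c.e.\ semi-measure $\lambda_\Phi$, where $\lambda_\Phi(\sigma)$ is the probability that the output begins with $\sigma$. One would like to call a sequence random for this distribution if it is the output of $\Phi$ on a random input. For this to be a definition, the resulting set of outputs must depend on the distribution alone and not on the algorithm.

Let $\MP C\subseteq\cs$ be the class of inputs that we regard as random, and let $\Phi(\MP C)$ be the set of infinite outputs of $\Phi$ on members of $\MP C$. The following question was posed by Shen for the class $\mlr$ of Martin-L\"of random sequences (see \cite{BHPS} for its history).

\begin{Question}[Shen's question for $\MP C$]\label{q:shen}
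Does $\lambda_\Phi=\lambda_\Psi$ imply $\Phi(\MP C)=\Psi(\MP C)$ for all Turing functionals $\Phi$ and $\Psi$?
\end{Question}

We say that $\MP C$ is \emph{$\rho$-invariant} if $\Phi(\MP C)=\Psi(\MP C)$ whenever $\lambda_\Phi=\lambda_\Psi=\rho$, and that $\MP C$ is \emph{invariant} if it is $\rho$-invariant for every left-c.e.\ semi-measure $\rho$.

Bienvenu, H\"olzl, Porter, and Shafer proved that $\mlr$ is $\rho$-invariant for computable $\rho$, that $\mlr$ is not invariant, and that the class $\twomlr$ of 2-random sequences is invariant \cite[Theorems 3.1 and 4.1, Corollary 4.4]{BHPS}. Their counterexample uses a functional whose domain is a null $\Pi^0_2$ class, so it says nothing about the class $\wtwor$ of weakly 2-random sequences. They singled out weak 2-randomness as the most promising notion for semi-measures, and asked whether it satisfies the No Randomness Ex Nihilo principle and whether it is invariant \cite[Questions 6.16 and 6.17]{BHPS}. They showed that the principle does hold for computable measures \cite[Theorem 6.18]{BHPS}.

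Our main result extends the negative answer from $\mlr$ to every class not contained in $\twomlr$.

\begin{Theorem}\label{thm-main}
There is a left-c.e.\ semi-measure $\rho\leq\lambda$ such that every $\rho$-invariant class is contained in $\twomlr$. Hence $\twomlr$ is the largest invariant class.
\end{Theorem}

Nothing is assumed about the class: it need not be measurable, defined by tests, or contained in $\mlr$. The theorem answers both questions from \cite{BHPS} in the negative. It equally rules out Demuth randomness, and Schnorr and computable randomness relative to $\jump$. We complement it with a positive result, and together the two settle Shen's question for all relativizations of $\mlr$ and $\wtwor$. Recall that $\jump\leq_{LR}A$ means that $\mlr^A\subseteq\twomlr$.

\begin{Theorem}\label{thm-oracles}
The following are equivalent for $A\in\cs$.
\begin{enumerate}
\item $\jump\leq_{LR}A$.
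\item $\mlr^A$ is invariant.
\item $\wtwor^A$ is invariant.
\end{enumerate}
\end{Theorem}

The closest result to Theorem~\ref{thm-main} that we know of is due to Rute \cite{Rut}. Using a theorem of Petrovi\'c, he showed that $\mlr$ is the largest class that satisfies randomness preservation and the No Randomness Ex Nihilo principle for \emph{almost total} measure-preserving functionals. Theorem~\ref{thm-main} is the counterpart for arbitrary functionals. It is not a relativization of Rute's theorem, since our functionals have no access to $\jump$. On the positive side, the two principles are known for Martin-L\"of randomness and layerwise computable maps (see \cite{BHS}), and Levin obtained a form of the second for partial functionals with computably bounded use (see Barmpalias and Shen \cite{BS}).

Section~\ref{sec-prelims} collects definitions and the known facts that we use. Section~\ref{sec-positive} contains the positive half of Theorem~\ref{thm-oracles}. Theorem~\ref{thm-main} is proved in Section~\ref{sec-negative}, whose construction does not depend on Section~\ref{sec-positive}. In Section~\ref{sec-consequences} we draw the consequences for randomness with respect to a semi-measure and finish the proof of Theorem~\ref{thm-oracles}. In Section~\ref{sec-w2r} we return to weak 2-randomness and show that it takes over the role of 2-randomness when only Lebesgue-like semi-measures are allowed.

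Our notation follows \cite{BHPS}, and \cite{DH,Nie} are general references. We write $\emptystr$ for the empty string, $\preceq$ for the prefix relation, $X\uh n$ for the first $n$ bits of $X$, and $\lambda$ for the Lebesgue measure on $\cs$. The open set generated by $E\subseteq\str$ is $\llb E\rrb$. A \emph{tail} of $X$ is a sequence obtained by deleting a finite prefix of $X$. For an effectively open set $\MP U$, we let $\MP U[s]$ be the clopen part of $\MP U$ enumerated by stage $s$.

\section{Preliminaries}\label{sec-prelims}

\subsection{Semi-measures and Turing functionals}

A \emph{semi-measure} is a function $\rho:\str\to[0,1]$ with $\rho(\emptystr)=1$ and $\rho(\sigma)\geq\rho(\sigma0)+\rho(\sigma1)$ for all $\sigma$. It is \emph{left-c.e.}\ if its values are uniformly left-c.e.\ reals. For $E\subseteq\str$ we put $\rho(E)=\sum_{\sigma\in E}\rho(\sigma)$.

We write $\Phi^X$ for the finite or infinite output of a Turing functional $\Phi$ on input $X$. If it is infinite, we write it as $\Phi(X)$ and say that $X\in\dom(\Phi)$. Let $\ran(\Phi)=\Phi(\cs)$, and put
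\[
\MP O_\Phi(\sigma)=\{X:\Phi^X\succeq\sigma\},\qquad
\MP D^\Phi_k=\{X:|\Phi^X|\geq k\},\qquad
\lambda_\Phi(\sigma)=\lambda(\MP O_\Phi(\sigma)).
\]
We say that $\Phi$ \emph{induces} $\lambda_\Phi$. We will often define a functional by giving the sets $\MP O_\Phi(\sigma)$. Any uniformly effectively open family with
\[
\MP O(\emptystr)=\cs,\qquad \MP O(\sigma0)\cup\MP O(\sigma1)\subseteq\MP O(\sigma),\qquad \MP O(\sigma0)\cap\MP O(\sigma1)=\emptyset
\]
defines one: extend the output to $\sigma$ when the input is seen to be in $\MP O(\sigma)$.

\begin{Theorem}[Levin, Zvonkin \cite{ZL}]\label{thm-LZ}
A semi-measure is left-c.e.\ if and only if it is induced by a Turing functional.
\end{Theorem}

\subsection{Randomness relative to an oracle}

The next definition is the relativized form of those in \cite{BHPS}.

\begin{Definition}
Let $\nu$ be a semi-measure, let $A\in\cs$, and let $(E_n)_{n\in\omega}$ be uniformly $A$-c.e.\ sets of strings.
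\begin{itemize}
\item[(i)] $(E_n)_{n\in\omega}$ is a \emph{$\nu$-test relative to $A$} if $\nu(E_n)\leq2^{-n}$ for all $n$. It is a \emph{generalized $\nu$-test relative to $A$} if $\lim_n\nu(E_n)=0$.
\item[(ii)] $X$ \emph{passes} the test if $X\notin\bigcap_n\llb E_n\rrb$.
\item[(iii)] $\mlr^A_\nu$ is the class of sequences that pass all $\nu$-tests relative to $A$, and $\wtwor^A_\nu$ is the class of those that pass all generalized $\nu$-tests relative to $A$.
\end{itemize}
\end{Definition}

We omit $A$ when it is computable and $\nu$ when it is $\lambda$. Tests for $\lambda$ are regarded as sequences of open sets, as usual. We write $\twomlr_\nu$ for $\mlr_\nu^{\jump}$.

Let $K^A$ be prefix-free complexity relative to $A$, and put
\[
\MP V^A_n=\{X:(\exists m)\;K^A(X\uh m)<m-n\}.
\]
Besides the Kraft--Chaitin theorem, we use the following standard facts \cite{DH,Nie}.
\begin{itemize}
\item $(\MP V^A_n)_{n\in\omega}$ is a $\lambda$-test relative to $A$, and $\bigcap_n\MP V_n^A$ is the complement of $\mlr^A$.
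\item If $X\in\mlr^A$, then $K^A(X\uh m)-m\to\infty$.
\item A tail of $X$ is in $\mlr^A$ if and only if $X$ is.
\item A $\Pi^0_1(A)$ class that meets $\mlr^A$ has positive measure. By a theorem of Ku\v cera, a $\Pi^0_1(A)$ class of positive measure contains a tail of every member of $\mlr^A$.
\end{itemize}

\begin{Theorem}[Kjos-Hanssen, Miller, Solomon \cite{KMS}]\label{thm-KMS}
If $\jump\leq_{LR}A$, then $K^A(\sigma)\leq K^{\jump}(\sigma)+O(1)$.
\end{Theorem}

\section{Shen's question relative to an oracle}\label{sec-positive}

The goal of this section is the following result, which for $\mlr^{\jump}$ is \cite[Corollary 4.4]{BHPS}.

\begin{Theorem}\label{thm-positive}
If $\jump\leq_{LR}A$, then $\mlr^A$ and $\wtwor^A$ are invariant.
\end{Theorem}

Such an oracle need not compute $\jump$, so $\lambda_\Phi$ need not be $A$-computable. We therefore prove a version of the No Randomness Ex Nihilo principle that requires only an $A$-computable \emph{lower bound} on the induced semi-measure. The combination of a measure estimate with compactness comes from \cite[Theorems 3.4 and 6.18]{BHPS} and from Levin's argument in \cite{BS}.

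\begin{Theorem}\label{thm-ex-nihilo}
Let $\Psi$ be a Turing functional, let $A\in\cs$, and let $\nu\leq\lambda_\Psi$ be an $A$-computable semi-measure.
\begin{itemize}
\item[(i)] $\wtwor^A_\nu\subseteq\Psi(\wtwor^A)$.
\item[(ii)] If $\jump\leq_{LR}A$, then $\mlr^A_\nu\subseteq\Psi(\mlr^A)$.
\end{itemize}
\end{Theorem}

The hypothesis on $A$ is used only through the next lemma. It combines Kautz's bound on the running time of a computation from a 2-random oracle (\cite{Kau}; see also \cite{Por}) with a covering argument in the style of \cite{KMS}.

\begin{Lemma}\label{lem-LR}
Suppose that $\jump\leq_{LR}A$.
\begin{itemize}
\item[(i)] For every effectively open $\MP U$ and every $n$, there is an $s$ with $\MP U\setminus\MP U[s]\subseteq\MP V^A_n$.
\item[(ii)] If $X\in\mlr^A\cap\dom(\Phi)$, there is an $f\leq_TA$ such that $X\in\MP D^\Phi_k[f(k)]$ for all $k$.
\end{itemize}
\end{Lemma}

\begin{proof}
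(i) Write $\MP U=\llb W\rrb$ with $W$ prefix-free and c.e. Using $\jump$, find finite sets $W_j\subseteq W$ with $\lambda(W\setminus W_j)\leq2^{-2j-1}$. The requests $(|\tau|-j,\tau)$, for $j\in\omega$ and $\tau\in W\setminus W_j$, have total weight at most $1$. By the Kraft--Chaitin theorem and Theorem~\ref{thm-KMS}, there is a $c$ such that $K^A(\tau)\leq|\tau|-j+c$ for all these $j$ and $\tau$. Take $j>n+c$, and take $s$ with $\llb W_j\rrb\subseteq\MP U[s]$.

(ii) Write $\MP D_k$ for $\MP D_k^\Phi$, and choose $g\leq_T\jump$ with $\lambda(\MP D_k\setminus\MP D_k[g(k)])\leq2^{-k}$. As $X$ is 2-random, it lies in only finitely many of these differences. After a finite change to $g$, it therefore belongs to $\MP Q=\bigcap_k\MP D_k[g(k)]$. Let $I$ be a prefix-free $\jump$-c.e.\ set that generates the complement of $\MP Q$. By the Kraft--Chaitin theorem and Theorem~\ref{thm-KMS}, for some $c$ the $A$-c.e.\ set $\{\tau:K^A(\tau)\leq|\tau|+c\}$ contains $I$. It contains only finitely many prefixes of $X$, and none of them is in $I$. Removing them gives an $A$-c.e.\ set $J\supseteq I$ with $X\notin\llb J\rrb$. For each $k$ we have $\llb J\rrb\cup\MP D_k=\cs$, so by compactness $A$ can find an $s$ with $\llb J\rrb\cup\MP D_k[s]=\cs$. Let $f(k)$ be this $s$.
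\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ex-nihilo}]
Write $\MP O(\sigma)$ and $\MP D_k$ for $\MP O_\Psi(\sigma)$ and $\MP D_k^\Psi$. In both parts we are given a sequence $Y\in\mlr^A_\nu$. Note that $\nu(Y\uh k)>0$ for all $k$, since otherwise $Y$ would fail the constant test $E_n=\{Y\uh k\}$.

\begin{Claim}
Suppose that $\MP V$ is an open set such that for every $k$,
\begin{itemize}
\item[(a)] $\MP D_k\setminus\MP D_k[s]\subseteq\MP V$ for some $s$, and
\item[(b)] $\lambda(\MP V\cap\MP O(Y\uh k))\leq\nu(Y\uh k)/2$.
\end{itemize}
Then $\Psi(Z)=Y$ for some $Z\notin\MP V$.
\end{Claim}

Indeed, (a) shows that $\MP D_k\setminus\MP V=\MP D_k[s]\setminus\MP V$ is closed. Removing from it the open sets $\MP O(\sigma)$ with $|\sigma|=k$ and $\sigma\neq Y\uh k$, we find that $\MP O(Y\uh k)\setminus\MP V$ is closed. This set is non-empty by (b), because $\lambda(\MP O(Y\uh k))\geq\nu(Y\uh k)>0$. These sets decrease with $k$, so they have a common member $Z$. This proves the claim.

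For a $\Sigma^0_1(A)$ class $\MP V$ and a rational $\delta>0$, consider the $A$-c.e.\ set
\[
H=\{\sigma:\lambda(\MP V\cap\MP O(\sigma))>\delta\,\nu(\sigma)\}.
\]
Uniformly in $\MP V$ and $\delta$, we obtain a prefix-free $A$-c.e.\ set $E(\MP V,\delta)$ that generates $\llb H\rrb$ and consists of extensions of members of $H$. (When $\sigma$ enters $H$, enumerate those of its extensions of a sufficiently large length that are not yet covered.) Let $H_0$ be the set of minimal members of $H$. Since $\nu$ is a semi-measure and the sets $\MP O(\sigma)$ for $\sigma\in H_0$ are disjoint,
\begin{equation}\label{eq-max}
\nu(E(\MP V,\delta))\leq\nu(H_0)\leq\delta^{-1}\sum_{\sigma\in H_0}\lambda(\MP V\cap\MP O(\sigma))\leq\delta^{-1}\lambda(\MP V).
\end{equation}
If $Y\notin\llb E(\MP V,\delta)\rrb$, then $\lambda(\MP V\cap\MP O(Y\uh k))\leq\delta\,\nu(Y\uh k)$ for all $k$.

(i) Let $(\MP U^e_n)_{n\in\omega}$, for $e\in\omega$, be a non-effective list of all generalized $\lambda$-tests relative to $A$. For each $e$, the sets $E(\MP U^e_n,2^{-e-2})$ form a generalized $\nu$-test relative to $A$ by \eqref{eq-max}. Choose $n_e$ with $Y\notin\llb E(\MP U^e_{n_e},2^{-e-2})\rrb$, and let $\MP V=\bigcup_e\MP U^e_{n_e}$. Summing over $e$ gives (b). Condition (a) holds because each sequence $(\MP D_k\setminus\MP D_k[n])_{n\in\omega}$ is on the list. Every sequence outside $\MP V$ is in $\wtwor^A$, so the claim gives the required preimage.

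(ii) By \eqref{eq-max}, the sets $E(\MP V^A_{n+1},1/2)$ form a $\nu$-test relative to $A$. Hence (b) holds for some $\MP V=\MP V^A_{n+1}$, and (a) holds by Lemma~\ref{lem-LR}(i). Every sequence outside $\MP V$ is in $\mlr^A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-positive}]
Suppose that $\lambda_\Phi=\lambda_\Psi$ and $X\in\mlr^A\cap\dom(\Phi)$. Take $f$ as in Lemma~\ref{lem-LR}(ii), and define
\[
\MP P_0=\cs,\qquad \MP P_k=\bigcap_{1\leq j\leq k}\MP D^\Phi_j[f(j)],\qquad \nu(\sigma)=\lambda(\MP O_\Phi(\sigma)\cap\MP P_{|\sigma|}).
\]
Then $\nu$ is a semi-measure and $\nu\leq\lambda_\Phi=\lambda_\Psi$. Its values on the strings of length $k$ are uniformly left-c.e.\ relative to $A$, and their sum $\lambda(\MP P_k)$ is $A$-computable uniformly in $k$. So $\nu$ is $A$-computable.

For $E\subseteq\str$, the open set $\bigcup_{\sigma\in E}(\MP O_\Phi(\sigma)\cap\MP P_{|\sigma|})$ has measure at most $\nu(E)$, and it contains $X$ if $\Phi(X)\in\llb E\rrb$. Thus a (generalized) $\nu$-test relative to $A$ that $\Phi(X)$ fails yields a (generalized) $\lambda$-test relative to $A$ that $X$ fails. Hence $\Phi(X)\in\mlr^A_\nu$, and $\Phi(X)\in\wtwor^A_\nu$ if $X\in\wtwor^A$. Theorem~\ref{thm-ex-nihilo} now gives $\Phi(\mlr^A)\subseteq\Psi(\mlr^A)$ and $\Phi(\wtwor^A)\subseteq\Psi(\wtwor^A)$. The reverse inclusions follow by exchanging $\Phi$ and $\Psi$.
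\end{proof}

\section{Shen's question for arbitrary classes}\label{sec-negative}

We will derive Theorem~\ref{thm-main} from the existence of one pair of functionals that detects every failure of 2-randomness, provided that it is given auxiliary random bits.

\begin{Theorem}\label{thm-pair}
There are Turing functionals $\Phi$ and $\Psi$ with the following properties.
\begin{itemize}
\item[(i)] $\lambda_\Phi=\lambda_\Psi\leq\lambda$.
\item[(ii)] For every $X\in\cs$, $\lambda(\{R:X\oplus R\in\dom(\Phi)\})\geq1/2$.
\item[(iii)] If $X\notin\twomlr$ and $X\oplus R\in\dom(\Phi)$, then $\Phi(X\oplus R)\notin\ran(\Psi)$.
\end{itemize}
\end{Theorem}

The idea is as follows. The functional $\Phi$ places $X$ and a random decoy in a secret random order and prints bits of both. Suppose that one of the two is caught by a component of the universal test relative to $\jump$. Then $\Phi$ continues only if the sequence that was caught is $X$. For a fixed $X$ this costs little, since the decoy is rarely caught. Given only the output, however, either sequence is equally likely to be $X$, so the induced semi-measure drops by a factor of two. We then repeat the procedure on the unprinted tail of $X$, with a new decoy. If $X$ is not 2-random, there are infinitely many drops along the output, and this allows $\Psi$ to induce the same semi-measure while omitting that output. Since $\jump$ is not available, a catch may turn out to be mistaken, and we use a stack to undo what was done after it.

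\subsection{The construction}

Let $\MP B_n=\MP V^{\jump}_{n+2}$. Then $\lambda(\MP B_n)\leq2^{-n-2}$, and $\bigcap_n\MP B_n$ is the complement of $\twomlr$. The sets $\MP B_n$ are generated by uniformly $\Sigma^0_2$ sets of strings, so there is a computable predicate $Q$ with
\[
\MP B_n=\llb\{\tau:(\exists u)(\forall t)\,Q(n,\tau,u,t)\}\rrb.
\]
Fix a computable enumeration $(\tau_e,u_e,i_e)_{e\in\omega}$ of $\str\times\omega\times\{0,1\}$. A pair $(n,e)$ is \emph{refuted at stage $s$} if $Q(n,\tau_e,u_e,t)$ fails for some $t\leq s$. It is \emph{valid} if it is never refuted. We have:
\begin{itemize}
\item[(V1)] If $(n,e)$ is valid, then $\llb\tau_e\rrb\subseteq\MP B_n$.
\item[(V2)] If $S\notin\twomlr$, $n\in\omega$, and $i\in\{0,1\}$, there is an $e$ such that $(n,e)$ is valid, $\tau_e\preceq S$, and $i_e=i$.
\end{itemize}

A \emph{frame} consists of two \emph{tapes} $S_0,S_1\in\cs$, a \emph{secret bit} $b$, two strings $w_0\preceq S_0$ and $w_1\preceq S_1$, and a \emph{counter} $e\in\omega$. We call $S_b$ the \emph{genuine} tape, $S_{1-b}$ the \emph{decoy}, and $S_{i_e}$ the \emph{selected} tape. The \emph{remainder} of $S_i$ is its tail after $w_i$. To \emph{open a frame on $S$ using $(R',b')$}, where $S,R'\in\cs$ and $b'\in\{0,1\}$, is to create the frame with
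\[
b=b',\qquad S_b=S,\qquad S_{1-b}=R',\qquad w_0=w_1=\emptystr,\qquad e=0.
\]

We first define a total functional $T$. On input $X\oplus R$, it regards $R$ as a sequence of pairs $(R_t,b_t)\in\cs\times\{0,1\}$, $t\in\omega$, by means of a computable bijection between the sets of coordinates. It maintains a non-empty stack of frames $F_0,\dots,F_m$. The frame $F_m$ is the \emph{top}, and the others are \emph{suspended}. The \emph{claim} of $F_n$ is the pair $(n,e)$, where $e$ is the counter of $F_n$.

\medskip
\noindent\emph{Stage $0$.} Open $F_0$ on $X$ using $(R_0,b_0)$.

\medskip
\noindent\emph{Stage $s+1$.} Let $F_0,\dots,F_m$ be the current stack.

\smallskip
\noindent\emph{Case 1: the claim of some suspended frame is refuted at stage $s$.} Output the secret bit $b$ of $F_m$. Let $e$ be the counter of $F_{m-1}$. Append the string $w_b$ of $F_m$ to the string $w_{i_e}$ of $F_{m-1}$. Then delete $F_m$ and increase the counter of $F_{m-1}$ by one.

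\smallskip
\noindent\emph{Case 2: otherwise.} Work in $F_m$. Let $e$ be its counter and let $i=i_e$. Output the first bit of the remainder of $S_i$, and append this bit to $w_i$. Then compare the new $w_i$ with $\tau_e$.
\begin{itemize}
\item If $w_i$ is a proper prefix of $\tau_e$, do nothing more.
\item If $w_i$ and $\tau_e$ are incomparable, increase the counter by one.
\item If $w_i\succeq\tau_e$, open a new top frame $F_{m+1}$ on the new remainder of $S_i$ using $(R_{s+1},b_{s+1})$.
\end{itemize}

\medskip
By the stack \emph{at stage $s$} we mean the stack at the end of that stage. A frame does not change while it remains suspended. By induction on the stages, the requirement $w_i\preceq S_i$ is maintained together with the following property.
\begin{equation}\label{eq-inv}
\text{For $n<m$, the genuine tape of $F_{n+1}$ is the remainder of the selected tape of $F_n$.}
\end{equation}
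Every tape is a tail of $X$ or of some $R_t$, and can be stored as a pointer into the input. So $T$ is a total Turing functional, and it has printed exactly $s$ bits at stage $s$.

The \emph{public state} consists of $m$ and the triples $(w_0,w_1,e)$ of the frames on the stack. The public state at stage $s$, together with $s$, determines which case applies at stage $s+1$. Together with the bit that is then printed, it determines the next public state. Hence the public state at stage $s$ is a computable function of the first $s$ output bits.

The \emph{hidden data} at stage $s$ are the following:
\begin{itemize}
\item the secret bits of all frames on the stack,
\item the remainder of the unselected tape of each suspended frame,
\item the remainders of both tapes of the top frame, and
\item the sequences $R_t$ and bits $b_t$ for $t>s$.
\end{itemize}

\begin{Lemma}\label{lem-hidden}
Let $Z$ be uniformly distributed, and let $\sigma$ be a string of length $s$. The event $T(Z)\succeq\sigma$ has probability $2^{-s}$. Conditioned on this event, the hidden data at stage $s$ are independent and uniformly distributed.
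\end{Lemma}

\begin{proof}
The map $(S,R',b')\mapsto(S_0,S_1,b)$ that opens a frame preserves the uniform measure, because for each value of $b'$ it either fixes or swaps the two sequences. This gives the lemma for $s=0$.

Assume the lemma for $\sigma$, and condition on $T(Z)\succeq\sigma$. This fixes the public state and the case that applies at stage $s+1$. In either case, the next output bit is a fixed coordinate of the hidden data. So it takes each value $a$ with probability $1/2$, and given this value, the other coordinates are still independent and uniform.

In Case 1, by \eqref{eq-inv}, the remainder of the tape $S_a$ of $F_m$ becomes the remainder of the previously selected tape of $F_{m-1}$, which is now the top frame. The remainder of the tape $S_{1-a}$ of $F_m$ is discarded, as is $(R_{s+1},b_{s+1})$. In Case 2, the string $\sigma a$ determines whether a frame is opened. If none is, then $(R_{s+1},b_{s+1})$ is discarded. If one is, then the measure-preserving map above is applied to the new remainder of the selected tape and $(R_{s+1},b_{s+1})$. In every case the other hidden data are unchanged, so the lemma holds for $\sigma a$.
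\end{proof}

Call $F_n$ \emph{locked} at a given stage if it is suspended and the claims of $F_0,\dots,F_n$ are all valid. The locked frames form an initial segment of the stack.

\begin{Lemma}\label{lem-locked}
If at some stage all frames below $F_n$ are locked, then $F_n$ is never deleted. Consequently, a locked frame remains locked and unchanged forever.
\end{Lemma}

\begin{proof}
As long as $F_n$ is on the stack, the frames below it are suspended and unchanged, so their claims are valid. To delete $F_n$, Case 1 would have to apply while $F_n$ is the top frame, and this requires one of those claims to be refuted. For the second statement, apply the first to the frame immediately above the locked one.
\end{proof}

Whether a frame is locked depends only on the public state. So we may define $d(\sigma)$ to be the number of locked frames at stage $|\sigma|$ on inputs $Z$ with $T(Z)\succeq\sigma$. We have $d(\emptystr)=0$, and by Lemma~\ref{lem-locked}, $\sigma\preceq\sigma'$ implies $d(\sigma)\leq d(\sigma')$. The relation $d(\sigma)\leq k$ is c.e.: it holds if and only if either $m\leq k$, or $k<m$ and one of the claims of $F_0,\dots,F_k$ is refuted at some stage.

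Call a suspended frame \emph{faithful} if $i_e=b$, so that its selected tape is the genuine one. We define $\Phi$ and $\Psi$ by $\MP O_\Phi(\emptystr)=\MP O_\Psi(\emptystr)=\cs$ and, for $\sigma\neq\emptystr$,
\begin{align*}
\MP O_\Phi(\sigma)&=\{Z: T(Z)\succeq\sigma\text{ and every frame that is locked at stage $|\sigma|$ is faithful}\},\\
\MP O_\Psi(\sigma)&=\{P\oplus Y: Y\succeq\sigma\text{ and }P\succeq0^k1\text{ for some }k\geq d(\sigma)\}.
\end{align*}
The condition on frames in the first line says that there is a $k$ with $d(\sigma)\leq k\leq m$ such that $F_0,\dots,F_{k-1}$ are faithful at stage $|\sigma|$. Hence both families are uniformly effectively open. Both are nested, by Lemma~\ref{lem-locked}, and both assign disjoint sets to incomparable strings. So they define Turing functionals, and $\Phi$ is a restriction of $T$. The functional $\Psi$ pushes the mass over each $Y$ as far to the left as possible. This device is used for the single output $0^\omega$ in the proof of \cite[Theorem 4.1]{BHPS}.

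\subsection{The verification}

\begin{proof}[Proof of Theorem~\ref{thm-pair}]
(i) Given that $T(Z)\succeq\sigma$, membership of $Z$ in $\MP O_\Phi(\sigma)$ requires $d(\sigma)$ of the secret bits to take values that are determined by $\sigma$. By Lemma~\ref{lem-hidden},
\begin{equation}\label{eq-rho}
\lambda_\Phi(\sigma)=2^{-|\sigma|}2^{-d(\sigma)}=2^{-|\sigma|}\sum_{k\geq d(\sigma)}2^{-k-1}=\lambda_\Psi(\sigma).
\end{equation}

(ii) Fix $X$, and let $R$ be uniformly distributed. Let $\MP E_{n,s}$ be the event that a frame is opened in position $n$ at stage $s$, and that all frames below it are locked at that stage. Such a frame is never deleted, by Lemma~\ref{lem-locked}. So for fixed $n$ the events $\MP E_{n,s}$ are pairwise disjoint. Moreover, $\MP E_{n,s}$ is determined by the first $s$ output bits of $T$, and these depend only on $X$ and the pairs $(R_t,b_t)$ with $t<s$. Hence $\MP E_{n,s}$ is independent of $R_s$.

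Suppose that $X\oplus R\notin\dom(\Phi)$. Then at some stage a frame $F_n$ is locked and not faithful. Let $e$ be its counter at that stage, and let $s$ be the stage at which it was opened. The frames below it have not changed since stage $s$, so $\MP E_{n,s}$ holds. The selected tape of $F_n$ is its decoy $R_s$. Since $F_n$ is suspended, $\tau_e\preceq R_s$, and since $(n,e)$ is valid, (V1) gives $R_s\in\MP B_n$. Therefore
\[
\lambda(\{R:X\oplus R\notin\dom(\Phi)\})\leq\sum_n\sum_s\lambda(\MP E_{n,s})\,\lambda(\MP B_n)\leq\sum_n2^{-n-2}=\frac12.
\]

(iii) Suppose that $X\notin\twomlr$ and $\Phi(X\oplus R)=Y$, and assume for a contradiction that $Y\in\ran(\Psi)$. A preimage of $Y$ under $\Psi$ has the form $P\oplus Y$, where $P\succeq0^k1$ for a unique $k$, and then $d(Y\uh s)\leq k$ for all $s$. So $d(Y\uh s)$ has a maximum value $n$.

Consider the run of $T$ on $X\oplus R$, and let $F$ be the frame in position $n$ at a stage when $n$ frames are locked. By Lemma~\ref{lem-locked}, $F$ is never deleted, and by the choice of $n$ it is never locked. The frames below $F$ are locked from the stage at which $F$ is opened, and they are faithful because $X\oplus R\in\dom(\Phi)$. It follows from \eqref{eq-inv} that the genuine tape $S_b$ of $F$ is a tail of $X$. In particular, $S_b\notin\twomlr$. By (V2), there is an $e^*$ such that $(n,e^*)$ is valid, $\tau_{e^*}\preceq S_b$, and $i_{e^*}=b$.

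We check that the counter of $F$ takes every value. It starts at $0$, and whenever it takes a new value $e$, the frame $F$ is on top. While $F$ is on top, Case 2 applies, so $w_{i_e}$ grows until either the counter increases or $F$ is suspended. If $F$ is suspended, then $(n,e)$ is not valid, since $F$ is never locked. Once $(n,e)$ is refuted, Case 1 applies and deletes a frame at every stage for as long as $F$ is suspended. So $F$ returns to the top, with counter $e+1$.

Thus the counter reaches $e^*$. The strings $w_b$ and $\tau_{e^*}$ are both prefixes of $S_b$, so they never become incomparable. Hence $F$ is eventually suspended with the valid claim $(n,e^*)$. It is then locked, which is a contradiction.
\end{proof}

\subsection{Invariant classes}

To apply Theorem~\ref{thm-pair} to an arbitrary class, we must find a suitable sequence $X\oplus R$ inside that class. A first use of invariance provides one.

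\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\Phi$ and $\Psi$ be as in Theorem~\ref{thm-pair}. Define a functional $\Theta$ by
\[
\MP O_\Theta(\sigma)=\{X\oplus R:X\succeq\sigma\}\cap\MP D^\Phi_{|\sigma|}.
\]
Then $\dom(\Theta)=\dom(\Phi)$, and $\Theta(X\oplus R)=X$ on this domain. By Theorem~\ref{thm-pair}(ii) and Fubini's theorem, $\lambda/2\leq\lambda_\Theta\leq\lambda$. Since $\lambda$ is a computable measure, it follows that $2\lambda_\Theta-\lambda$ is a left-c.e.\ semi-measure. By Theorem~\ref{thm-LZ}, it is induced by some functional $\Gamma$. Define $\Delta$ by $\Delta^{0X}=X$ and $\Delta^{1X}=\Gamma^X$. Then
\[
\lambda_\Delta=\tfrac12\lambda+\tfrac12(2\lambda_\Theta-\lambda)=\lambda_\Theta.
\]

We merge the two pairs by setting
\[
\Lambda^{0Z}=0\Delta^Z,\qquad\Lambda^{1Z}=1\Phi^Z,\qquad\Xi^{0Z}=0\Theta^Z,\qquad\Xi^{1Z}=1\Psi^Z.
\]
The functionals $\Lambda$ and $\Xi$ induce the same semi-measure $\rho$, and $\rho\leq\lambda$. Let $\MP C$ be $\rho$-invariant. Flipping a fixed set of input bits before applying $\Lambda$ gives another functional that induces $\rho$. Therefore:
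\begin{itemize}
\item[($*$)] If $W\in\dom(\Lambda)$ differs from a member of $\MP C$ in finitely many bits, then $\Lambda(W)\in\Xi(\MP C)$.
\end{itemize}

Suppose that $\MP C$ has a member that is not 2-random, and let $X$ be obtained by deleting its first two bits. Then $X\notin\twomlr$. By ($*$), $0X=\Lambda(00X)\in\Xi(\MP C)$. So $\MP C$ contains a sequence $0Z$ with $\Theta(Z)=X$. This means that $Z\in\dom(\Phi)$ and $Z=X\oplus R$ for some $R$. By ($*$) again, $1\Phi(Z)=\Lambda(1Z)\in\Xi(\MP C)$. Hence $\Phi(Z)\in\ran(\Psi)$, contrary to Theorem~\ref{thm-pair}(iii). Thus $\MP C\subseteq\twomlr$.

Finally, $\twomlr$ is itself invariant, by \cite[Corollary 4.4]{BHPS} or by Theorem~\ref{thm-positive}.
\end{proof}

\section{Randomness with respect to a left-c.e.\ semi-measure}\label{sec-consequences}

\subsection{The weakest notion that meets the desiderata}

Suppose that a class $\MP R_\rho$ of ``$\rho$-random'' sequences is assigned to each left-c.e.\ semi-measure $\rho$. Two of the desiderata for such an assignment in \cite[Section 5.1]{BHPS} are the following.
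\begin{itemize}
\item \textbf{Randomness preservation:} $\Phi(\MP R_\lambda)\subseteq\MP R_{\lambda_\Phi}$ for every Turing functional $\Phi$.
\item \textbf{No Randomness Ex Nihilo:} $\MP R_{\lambda_\Phi}\subseteq\Phi(\MP R_\lambda)$ for every Turing functional $\Phi$.
\end{itemize}
The assignment $\rho\mapsto\twomlr_\rho$ satisfies both \cite[Corollary 4.3]{BHPS}. No assignment that satisfies both can be more inclusive, at any semi-measure.

\begin{Corollary}\label{cor-weakest}
If $\rho\mapsto\MP R_\rho$ satisfies randomness preservation and the No Randomness Ex Nihilo principle, then $\MP R_\rho\subseteq\twomlr_\rho$ for every left-c.e.\ semi-measure $\rho$.
\end{Corollary}

\begin{proof}
We have $\Phi(\MP R_\lambda)=\MP R_{\lambda_\Phi}$ for all $\Phi$. So $\MP R_\lambda$ is invariant, and $\MP R_\lambda\subseteq\twomlr$ by Theorem~\ref{thm-main}. Given $\rho$, take a functional $\Phi$ that induces it. Then $\MP R_\rho=\Phi(\MP R_\lambda)\subseteq\Phi(\twomlr)=\twomlr_\rho$.
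\end{proof}

\subsection{The relativized notions}

\begin{proof}[Proof of Theorem~\ref{thm-oracles}]
Theorem~\ref{thm-positive} gives (1) $\Rightarrow$ (2) and (1) $\Rightarrow$ (3), and Theorem~\ref{thm-main} gives (2) $\Rightarrow$ (1).

(3) $\Rightarrow$ (1): By Theorem~\ref{thm-main}, $\wtwor^A\subseteq\twomlr$. It is known that this inclusion implies $\jump\leq_{LR}A$ (see Barmpalias, Miller, and Nies \cite{BMN}), and we include the short argument. Suppose that $X\in\mlr^A\setminus\twomlr$. We build a decreasing sequence of $\Pi^0_1(A)$ classes $\MP P_n$ of positive measure, starting with $\MP P_0=\cs$. The class $\MP P_n$ contains a tail $S$ of $X$. As $S\notin\twomlr$, there is a $\tau\preceq S$ with $\llb\tau\rrb\subseteq\MP B_n$. As $S\in\mlr^A$, the class $\MP P_n\cap\llb\tau\rrb$ has positive measure. To obtain $\MP P_{n+1}$, remove from this class a component of smaller measure of the $n$th generalized $\lambda$-test relative to $A$. By compactness $\bigcap_n\MP P_n$ has a member, and it lies in $\wtwor^A\setminus\twomlr$, a contradiction.
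\end{proof}

Recall that $n$-randomness is Martin-L\"of randomness relative to $\emptyset^{(n-1)}$, and that for $n\geq2$, weak $n$-randomness is weak 2-randomness relative to $\emptyset^{(n-2)}$. Chaitin's $\Omega$ is 1-random, hence weakly 1-random, but it is not 2-random. So Theorems~\ref{thm-main} and~\ref{thm-oracles} decide Shen's question at every level of both hierarchies.

\begin{Corollary}
Let $n\geq1$. Shen's question has a positive answer for $n$-randomness if and only if $n\geq2$, and for weak $n$-randomness if and only if $n\geq3$.
\end{Corollary}

\section{The No Randomness Ex Nihilo principle for weak 2-randomness}\label{sec-w2r}

\subsection{A weakly 2-random output with no preimage}

Weak 2-randomness satisfies randomness preservation: $\Phi(\wtwor)\subseteq\wtwor_{\lambda_\Phi}$ for every $\Phi$ \cite[Theorem 5.9]{BHPS}. Since $\wtwor$ is not invariant, the No Randomness Ex Nihilo principle must fail. In fact, Questions 6.16 and 6.17 of \cite{BHPS} have negative answers even if the preimage is not required to be random.

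\begin{Corollary}\label{cor-w2r}
Let $\Phi$ and $\Psi$ be as in Theorem~\ref{thm-pair}, and let $\rho=\lambda_\Phi=\lambda_\Psi$. There is a sequence $Y\in\Phi(\wtwor)\subseteq\wtwor_\rho$ with $Y\notin\ran(\Psi)$.
\end{Corollary}

\begin{proof}
Take $X\in\wtwor\setminus\twomlr$, for instance by the last proof with $A=\emptyset$. We check that $X\oplus R\in\wtwor$ for almost every $R$. (This also follows from the direction of van Lambalgen's theorem that holds for weak 2-randomness \cite{BDN}.) Let $(\MP U_n)_{n\in\omega}$ be a generalized $\lambda$-test and let $q>0$ be rational. The sets
\[
\{S:\lambda(\{R:S\oplus R\in\MP U_n\})>q\}
\]
are uniformly effectively open and have measure at most $\lambda(\MP U_n)/q$, so $X$ avoids one of them. As $q$ is arbitrary, $\{R:X\oplus R\in\bigcap_n\MP U_n\}$ is null, and there are only countably many tests.

By Theorem~\ref{thm-pair}(ii), there is thus an $R$ with $X\oplus R\in\wtwor\cap\dom(\Phi)$. Let $Y=\Phi(X\oplus R)$ and apply Theorem~\ref{thm-pair}(iii).
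\end{proof}

\subsection{Semi-measures for which the principle holds}

The \emph{measure derived from} a semi-measure $\rho$ is given by
\[
\overline\rho(\sigma)=\lim_{k\to\infty}\sum_{\tau\succeq\sigma,\;|\tau|=k}\rho(\tau).
\]
It satisfies $\overline\rho\leq\rho$. Following \cite{BHPS}, we call $\rho$ \emph{Lebesgue-like} if $\overline\rho=\alpha\lambda$ for some real $\alpha>0$. By \cite[Theorem 6.15]{BHPS}, if $\rho$ is left-c.e., then $Y\in\wtwor_\rho$ if and only if $Y\notin\bigcap_n\MP U_n$ for every uniformly effectively open sequence $(\MP U_n)_{n\in\omega}$ with $\overline\rho(\MP U_n)\to0$. The next result extends \cite[Theorem 6.18]{BHPS}, which is the case of a computable measure.

\begin{Theorem}\label{thm-w2r-positive}
Let $\rho$ be a left-c.e.\ semi-measure. Suppose that either
\begin{itemize}
\item[(i)] $\rho$ is computable, or
\item[(ii)] there are a computable probability measure $\mu$ and a rational $q>0$ such that $q\mu\leq\rho$ and $\overline\rho$ is absolutely continuous with respect to $\mu$.
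\end{itemize}
Then $\Psi(\wtwor)=\wtwor_\rho$ for every functional $\Psi$ that induces $\rho$.
\end{Theorem}

\begin{proof}
By randomness preservation, we need only show that $\wtwor_\rho\subseteq\Psi(\wtwor)$. In case (i), this is Theorem~\ref{thm-ex-nihilo}(i) with $\nu=\rho$ and $A=\emptyset$.

In case (ii), let $\nu(\emptystr)=1$ and $\nu(\sigma)=q\mu(\sigma)$ for $\sigma\neq\emptystr$. Then $\nu$ is a computable semi-measure and $\nu\leq\rho$. Let $(E_n)_{n\in\omega}$ be a generalized $\nu$-test. The set $\bigcap_n\llb E_n\rrb$ is $\mu$-null, hence $\overline\rho$-null. So the $\overline\rho$-measure of $\bigcap_{j\leq n}\llb E_j\rrb$ tends to $0$, and every member of $\wtwor_\rho$ passes the test. Thus $\wtwor_\rho\subseteq\wtwor_\nu$, and Theorem~\ref{thm-ex-nihilo}(i) applies again.
\end{proof}

\begin{Remark}
In (ii), it is not enough to assume that $\overline\rho$ and $\mu$ have the same null sets. Let $\rho$ be the semi-measure in \eqref{eq-rho}, and put $d(Y)=\sup_sd(Y\uh s)$. Then $\overline\rho$ has density $2^{-d(Y)}$ with respect to $\lambda$. If the whole input of $T$ is uniformly distributed, then by Lemma~\ref{lem-hidden}, conditioned on $\MP E_{n,s}$, both tapes of the frame opened at stage $s$ are uniformly distributed. This frame can become locked only if one of its tapes is in $\MP B_n$. Summing over $s$, and using that $T$ preserves $\lambda$, we get $\lambda(\{Y:d(Y)>n\})\leq2\lambda(\MP B_n)$. So the density is positive almost everywhere, and $\overline\rho$ has the same null sets as $\lambda$. Yet the principle fails for $\rho$, by Corollary~\ref{cor-w2r}.
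\end{Remark}

We obtain a characterization of weak 2-randomness that parallels Theorem~\ref{thm-main}.

\begin{Corollary}
$\wtwor$ is the largest class that is $\rho$-invariant for every Lebesgue-like left-c.e.\ semi-measure $\rho$.
\end{Corollary}

\begin{proof}
Theorem~\ref{thm-w2r-positive}(ii) with $\mu=\lambda$ shows that $\wtwor$ has this property. For maximality we adapt \cite[Theorem 4.1 and Remark 4.2]{BHPS}. Let $\MP C$ contain a sequence $X\in\bigcap_k\MP U_k$, where $(\MP U_k)_{k\in\omega}$ is a decreasing generalized $\lambda$-test. Let $a$ be the first bit of $X$, let $\bar a=1-a$, and let $r_k=\lambda(\MP U_k\cap\llb a\rrb)$. For $\sigma\neq\emptystr$, put
\[
\MP N(\sigma)=\{\bar aZ:Z\succeq\sigma\text{ and }Z\neq0^\omega\}.
\]
If $\sigma$ contains a $1$, let $\MP O_\Phi(\sigma)=\MP O_\Psi(\sigma)=\MP N(\sigma)$. For $k\geq1$, let
\[
\MP O_\Phi(0^k)=\MP N(0^k)\cup(\MP U_k\cap\llb a\rrb),\qquad
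\MP O_\Psi(0^k)=\MP N(0^k)\cup\{aZ:0<0.Z<2r_k\},
\]
where $0.Z$ is the real with binary expansion $Z$. The reals $r_k$ are uniformly left-c.e.\ and non-increasing, so these families define Turing functionals, and they induce the same semi-measure $\rho$. Since $r_k\to0$, we have $\overline\rho=\lambda/2$ and $0^\omega\notin\ran(\Psi)$. But $\Phi(X)=0^\omega$, so $\MP C$ is not $\rho$-invariant.
\end{proof}

The semi-measure of Theorem~\ref{thm-main} is bounded by $\lambda$, so it is not universal. The proof does not carry over to a universal semi-measure. The sequence $Y$ of Corollary~\ref{cor-w2r} is weakly 2-random, because $T$ preserves $\lambda$, and by Theorem~\ref{thm-ex-nihilo}(i) such a sequence is in the range of every functional whose semi-measure dominates a positive multiple of $\lambda$. We leave the following open.

\begin{Question}
Is there a universal left-c.e.\ semi-measure $M$ such that every $M$-invariant class is contained in $\twomlr$?
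\end{Question}

\end{document}
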